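# Non-trivial times and complete isomonodromy systems of rational connections on $\mathfrak{gl}_n(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-trivial isomonodromic times of a rational connection with irreducible spectral curve. The rank is arbitrary, and the poles may have any order and any ramification. We give a closed formula for the number $N$ of these times, and we show that every other direction is generated by one rational Hamiltonian on the plane of the spectral curve. We then classify the *complete* systems, for which $N$ equals the number $g$ of degrees of freedom. Up to Möbius transformations, twists and Fourier transforms of the spectral data, they are the rank two systems and exactly eight exceptional families, five with $g=3$ and three with $g=4$. Every system that is not equivalent to a rank two system satisfies $3N\le 2g+4$, and this bound is sharp.

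## 1. Introduction

A Painlevé equation is a Hamiltonian system with one degree of freedom and one time. The Garnier systems [Ga] have $g$ degrees of freedom and $g$ commuting times. Both describe isomonodromic deformations in rank two, and both belong to the much larger class introduced by Jimbo, Miwa and Ueno [JMU]. The Hamiltonian structure of this class is well established [Ha, Bo1, Kr, Ya, BHH]. Its autonomous limit is a Hitchin system, with $g$ commuting Hamiltonians whose flows are linear on the Jacobian of a spectral curve of genus $g$.

Marchal, Orantin and Alameddine [MOA] treated all generic unramified connections on $\mathfrak{gl}_2(\mathbb C)$. They split the deformations into trivial directions, which an elementary change of Darboux coordinates removes, and $g$ non-trivial ones. They also recorded the expectation that each Hamiltonian of a Hitchin system can be promoted to an isomonodromic one, and they asked about higher rank and twisted poles.

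Two difficulties appear in higher rank. First, there are more trivial directions. For example, the rank three Lax pair of Painlevé IV studied in [AM] has six irregular times, and only one of them is non-trivial. Second, some Hamiltonians have no time at all, as for a non-rigid Fuchsian system with three poles. One is therefore led to ask how many times a given system really has, and for which systems every Hamiltonian has one. We call the latter systems complete. They are the closest analogues of the Painlevé equations in higher dimension. This article answers both questions.

We use the description of spectral curves as curves on a rational surface that avoid an anticanonical divisor $D$. It comes from Sakai [Sa] for $g=1$, and Rains developed it in general [R1, R2]. The link between continuous deformations and the multiple components of $D$ appears in [STT] and [R2], and our formula for $N$ is close to the count of deformations in Rains's work. We prove that these components govern exactly which Hamiltonians are independent. Classical adjunction theory [SV] then gives the classification.

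The word "complete" is borrowed from Cecotti and Vafa [CV]. By a physical argument they reduced an analogous question on $\mathcal N=2$ theories to the classification of mutation-finite quivers [FST], which has eleven exceptional cases. We name our eight families after eight of those quivers, but no quiver enters the proofs. Related work on the classification of Lax representations includes [Bo3, Do, ES]. To our knowledge, complete isomonodromy systems had not been classified.

The main results are the following.

- A description of the span of all isomonodromic Hamiltonians in terms of $D$ (Theorem 3.1).
- A formula for $N$ and a description of all trivial directions, in any rank and with any ramification (Theorem 4.1).
- The classification of complete systems (Theorem 5.1).
- The sharp bound $3N\le 2g+4$ outside rank two (Theorem 5.2).

Times are counted through the Hamiltonians at leading order in $\hbar$, and equivalence means equivalence of spectral data. Remarks 2.1 and 2.2 explain these two conventions. The longer proofs are in the appendices. We use standard surface theory [BHPV, KM]: Riemann–Roch, the Hodge index theorem, Kawamata–Viehweg vanishing and the cone theorem.

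## 2. Rational connections, spectral curves and times

### 2.1. The spectral surface

Consider $\hbar\,\partial_x\Psi=L(x)\Psi$, where $L$ is a rational $n\times n$ matrix. Its spectral curve $\det(y-L(x))=0$ lies in the plane, which we equip with the form $\omega=dy\wedge dx$. **We assume that this curve is reduced and irreducible.**

Let $S\subset\mathbb P^1$ be the set of points where some eigenvalue of $L\,dx$ is unbounded. At $a\in S$ put $z=x-a$, or $z=1/x$ if $a=\infty$. The eigenvalues are Puiseux series
$$y_i(z)\,dz=dq_i+O(z^{-1})\,dz,\qquad 1\le i\le n,$$
where $q_i$ is a polynomial without constant term in a negative fractional power of $z$. We write $\operatorname{val}$ for the order in $z$, and $\deg q=-\operatorname{val}q$. No genericity is imposed on the $q_i$ or on the residues.

Choose integers $r_a\ge1$ with $\operatorname{val}y_i\ge -r_a$, and put $r=\sum_a r_a$. Let $F$ be the ruled surface that completes the line bundle $K_{\mathbb P^1}(\sum r_a a)$. Let $\sigma$ be its section at infinity and $f$ the class of a fibre, so that $\sigma^2=2-r$. The form $\omega$ has no zeros on $F$, and its polar divisor is
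$$2\sigma+W_1+\dots+W_r ,$$
where the fibre over $a$ occurs $r_a$ times among the $W_i$. The spectral curve misses $\sigma$ and has class $n(\sigma+(r-2)f)$.

As long as the curve meets some $W_i$, we blow up a point $p$ of the intersection. We *assign* $p$ to one $W_i$ that contains it, choosing one with no assigned point if possible. We replace this $W_i$ by its total transform minus the exceptional curve, and every other $W_j$ by its total transform. The $W_i$ stay effective, and $2\sigma+\sum W_i$ stays the polar divisor of $\omega$.

The process ends with a surface $X$ on which the strict transform $C$ is disjoint from the polar divisor $D\in|-K_X|$. Let $m_p$ be the multiplicity of the curve at $p$, and let $e_p$ be the total transform of the exceptional curve. Then
$$\sum_{p\text{ assigned to }W_i}m_p=n,\qquad C^2=(r-2)n^2-\sum_p m_p^2. \tag{2.1}$$

The arithmetic genus of $C$ is $g=1+C^2/2$. **We assume $g\ge1$.** The normal bundle of $C$ is its dualizing sheaf, which is globally generated, and $H^1(\mathcal O_X)=0$. Hence $|C|$ has dimension $g$ and no base points.

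The members of $|C|$ disjoint from $D$ form the *Hitchin base* $B$. They pass through the blown-up points with the same multiplicities, so they have the same $q_i$ and the same residues. The phase space has dimension $2g$ and is fibred over $B$ by Jacobians [R1]. From now on $C$ is a smooth member of $B$. The variation of $y\,dx$ at fixed $x$ identifies $T_CB$ with $H^0(C,K_C)$.

### 2.2. Isomonodromic times and Hamiltonians

**Definition 2.1.** The space $T$ of isomonodromic deformations is spanned by the following directions, for $a\in S$.

1. The variations $(\delta q_i)$ of the $q_i$ that are equivariant under the Galois group of Puiseux series and satisfy $\deg(\delta q_i-\delta q_j)\le\deg(q_i-q_j)$ for all $i,j$.
2. The displacement of the pole $a$. For this direction we put $\delta q_i=y_i$.

These are the infinitesimal admissible deformations, twisted or not [JMU, BY]. At $\hbar=0$ their Hamiltonians are the spectral invariants [Kr, Ya, BHH]
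$$H_\alpha=\operatorname*{Res}_{z=0}\sum_i\delta q_i\,y_i\,dz\quad\text{in case 1},\qquad H_\alpha=\frac12\operatorname*{Res}_{z=0}\sum_i y_i^2\,dz\quad\text{in case 2}.$$
Write $\Omega\in H^0(C,K_C)$ as $w_i\,dz$ on the $i$-th sheet. For every $\alpha\in T$ we then have
$$dH_\alpha(\Omega)=\sum_{a\in S}\operatorname*{Res}_{z=0}\sum_i\delta q_i\,w_i\,dz. \tag{2.2}$$

**Definition 2.2.** A direction $\alpha$ is *trivial* if $dH_\alpha=0$ at $C$. The *number of non-trivial times* $N$ is the dimension of the span of the $dH_\alpha$ in $T_C^*B$. The system is *complete* if $N=g$.

Theorem 4.1 will show that these notions do not depend on the smooth curve $C\in B$.

**Remark 2.1.** The flows are $\hbar\,\partial_\alpha$. A time-dependent canonical transformation that is regular at $\hbar=0$ adds only $O(\hbar)$ to a Hamiltonian, so it cannot remove a non-trivial direction. The trivial directions of [MOA] are those whose Hamiltonians are $O(\hbar)$, up to functions of the times, in agreement with Definition 2.2.

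### 2.3. Changes of Lax coordinates

We call $(x',y')$ *Lax coordinates* if $\mathbb C(x',y')=\mathbb C(x,y)$ and $dy'\wedge dx'=\omega$. Two spectral curves are *equivalent* if they differ by a change of Lax coordinates. Such a change may alter the rank, the number of poles and the ramification.

**Proposition 2.1.** *Every change of Lax coordinates is a composition of the following operations:*

- *Möbius transformations of $x$, with $y\,dx$ preserved;*
- *twists $y\mapsto y+u(x)$ with $u\in\mathbb C(x)$;*
- *the Fourier transform $(x,y)\mapsto(y,-x)$.*

The proof is in Appendix A. It adapts the reduction of Katz and Arinkin [Ka, Ar] to plane curves. Blanc [Bl] proved an analogous statement for the form $dx\wedge dy/xy$.

**Remark 2.2.** These generators are the classical limits of the operations on connections that bear the same names. Their action on the non-linear equations at $\hbar\neq0$ is studied in [Ha, Bo2, R2]. We neither prove nor use statements about that action.

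## 3. Geometry of the Hamiltonians

A *model* is a smooth projective surface, birational to the plane, on which $\omega$ has no zeros. On each model we denote the canonical class by $K$ and the polar divisor of $\omega$ by $D$, and we put
$$D'=D-D_{\rm red}.$$
The surface $X$ is a model with $D'\ge\sigma$. Blowing up a point of $D$, or contracting a $(-1)$-curve, turns a model into a model.

**Lemma 3.1.** *Let $Y$ be a model on which $D$ is not reduced.*

1. *$D_{\rm red}$ is a connected tree of smooth rational curves with normal crossings, and $D'\cdot D_{\rm red}=2$.*
2. *If $\pi:\tilde Y\to Y$ is the blow-up of a point of $D$, then $D'_{\tilde Y}\le\pi^*D'$.*
3. *If contracting a $(-1)$-curve $E$ makes $D$ reduced, then $D'=E$.*

*Proof.* Since $Y$ is rational, $h^0(\mathcal O_D)=1+h^1(K)=1$ and
$$h^1(\mathcal O_{D_{\rm red}})=h^0(K+D_{\rm red})=h^0(-D')=0.$$
So $D_{\rm red}$ is connected of arithmetic genus zero. This gives the first claim of part 1, and adjunction gives the second.

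For part 2, let $\mu$ be the multiplicity of $D$ at the point. By part 1 the multiplicity of $D'$ there is at least $\max(\mu-2,0)$. This is the coefficient of the exceptional curve in $D'_{\tilde Y}$.

In part 3 we have $D'=(d-1)E$ for some $d\geq2$, and $D\cdot E=1$. Thus $2=D'\cdot D_{\rm red}=(d-1)d$, so $d=2$. ∎

On any model where $C$ is smooth, the Poincaré residue is an isomorphism $H^0(K+C)\simeq H^0(C,K_C)$. So each $\Omega$ is the residue of a rational two-form $\varphi_\Omega\,\omega$, which is the same on all these models. For a prime divisor $E$ on any surface birational to the plane, let $d_E$ be the order of the pole of $\omega$ along $E$.

**Definition 3.1.** Let $\mathcal K\subset H^0(C,K_C)$ be the space of those $\Omega$ that satisfy
$$\operatorname{ord}_E\varphi_\Omega>2(d_E-1)\qquad\text{for all }E\text{ with }d_E\ge1. \tag{3.1}$$

**Lemma 3.2.** *On every model where $C$ is smooth and $D$ is not reduced, $\mathcal K=H^0(K+C-D')$.*

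*Proof.* Condition (3.1) for the components of $D$ says that the section $\varphi_\Omega\omega$ of $K+C$ vanishes on $D'$. Any other $E$ with $d_E\ge1$ is reached by blowing up points of the polar divisor. At each step the new class $K+C$ is the pull-back of the old one, possibly plus the exceptional curve. By Lemma 3.1(2), the vanishing on $D'$ persists. ∎

**Theorem 3.1.** *The common kernel of the $dH_\alpha$, $\alpha\in T$, is $\mathcal K$. In particular $N=g-\dim\mathcal K$.*

The proof is in Appendix B.

**Corollary 3.1.** *The numbers $g$ and $N$ do not depend on the Lax coordinates. They can be computed by Lemma 3.2 on any model where $C$ is smooth and $D$ is not reduced.*

*Proof.* The space $\mathcal K$ depends only on $C$ and $\omega$. It suffices to show that if $C$ is smooth on some model $Y$, then it is smooth on the surface $X$ built in any Lax coordinates.

Blow up $Y$ at points of $C\cap D$ until this intersection is empty. The birational map $Y\dashrightarrow X$ is defined near $C$. Otherwise an exceptional curve over a point of $C$, along which $\omega$ vanishes, would dominate a curve of $X$. Near $C$ the map relates two non-degenerate forms, so it is étale. Being birational, it is an open immersion there. ∎

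## 4. Reduction of the space of deformations

Contract $(-1)$-curves disjoint from $C$, starting from $X$, until none is left. Call the resulting model $X_1$, and write $D=\sum_j d_jD_j$ on it.

**Theorem 4.1 (Reduction in arbitrary rank).**

1. *If $D$ is reduced on $X_1$, then $N=0$. Otherwise*
$$N=1-\sum_j(d_j-1)(D_j^2+2).$$
2. *A direction $\alpha\in T$ is trivial if and only if there is a rational function $h(x,y)$ with the following property. On every smooth curve of $B$, the restriction of $h$ has the principal parts $\delta q_i$ above $S$ and no other poles.*

The two parts are proved in Appendices C and E.

The Hamiltonian vector field of $h$ changes $y\,dx$ on each spectral curve by $\pm dh$. A trivial deformation is therefore induced by a single infinitesimal canonical transformation of the plane, the same for all spectral curves. In [MOA] the functions $h$ are $x^k$, $(x-a)^{-k}$, $y$ and $xy$. In higher rank they need not be linear in $y$.

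## 5. Classification of complete systems

**Theorem 5.1.** *A system is complete if and only if, in suitable Lax coordinates, its spectral curve has one of the following forms.*

- **(a)** *It has degree two in $y$.*
- **(b)** *It is a quartic whose closure in $\mathbb P^2$ is smooth. Then $g=3$.*
- **(c)** *It is $y^3+a_2(x)y^2+a_4(x)y+a_6(x)=0$ with $\deg a_k\le k$, and its closure in the Hirzebruch surface $\mathbb F_2$ is smooth. Then $g=4$.*

*The curves (b) and (c) form eight families, according to the multiplicities of their points at infinity. Curves in different families are not equivalent, and none is equivalent to a curve of type (a).*

The table gives one representative of each family, to which generic lower terms should be added. The parameter $t$ is generic, and the only pole is $x=\infty$.

| Name | $g=N$ | Multiplicities at infinity | Leading terms | Degrees of the $q_i$ |
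|---|---|---|---|---|
| $E_6$ | 3 | $4$ | $y^3+x^4$ | $\frac73,\frac73,\frac73$ |
| $E_7$ | 3 | $3,1$ | $y^3+x^3y$ | $\frac52,\frac52,1$ |
| $E_6^{(1)}$ | 3 | $2,2$ | $y^3+x^2y^2+x^3$ | $3,\frac32,\frac32$ |
| $E_7^{(1)}$ | 3 | $2,1,1$ | $y^3+x^2y^2+x^4$ | $3,2,2$ |
| $E_7^{(1,1)}$ | 3 | $1,1,1,1$ | $y^4+tx^2y^2+x^4$ | $2,2,2,2$ |
| $E_8$ | 4 | $3$ | $y^3+x^5$ | $\frac83,\frac83,\frac83$ |
| $E_8^{(1)}$ | 4 | $2,1$ | $y^3+x^2y^2+x^5$ | $3,\frac52,\frac52$ |
| $E_8^{(1,1)}$ | 4 | $1,1,1$ | $y^3+tx^2y^2+x^6$ | $3,3,3$ |

In particular, when $g\le2$ or $g\ge5$, the complete systems are exactly those equivalent to the Garnier systems and their degenerations. All other systems with large $g$ are far from complete.

**Theorem 5.2.** *If a system is not equivalent to one of rank two, then $3N\le 2g+4$. Equality occurs for every $g\ge4$ with $g\equiv1\pmod 3$.*

*Proof of Theorems 5.1 and 5.2.* The necessity in Theorem 5.1 is proved in Appendix C for $g\ge2$ and in Appendix D for $g=1$. The inequality is proved in Appendix C, and Section 6.3 gives the cases of equality.

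For sufficiency we use Corollary 3.1.

- In case (a), $(K+C-D')\cdot f=-1$ on $X$.
- In case (b), $D=3\ell$ on $\mathbb P^2$, where $\ell$ is the line at infinity. So $K+C-D'\sim-\ell$.
- In case (c), $D=2\sigma+4f_\infty$ on $\mathbb F_2$, where $f_\infty$ is the fibre at infinity. So $K+C-D'\sim-f$.

In each case $\mathcal K=0$, and the system is complete.

The curves (b) and (c) are not hyperelliptic, so they are not of type (a). The space of forms $\varphi_\Omega\omega$ is a birational invariant. It maps the surface onto $\mathbb P^2$ in case (b) and onto the quadric cone in case (c). An equivalence therefore induces an isomorphism of these images that preserves $C$ and the polar locus of $\omega$. Hence it preserves the multiplicities at infinity. These form a partition of $4$ in case (b) and of $3$ in case (c). There are $5+3$ such partitions, and the table realizes each one. ∎

## 6. Examples

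### 6.1. Rank two

For $n=2$ we have $N=g$, whatever the ramification. With regular semisimple leading terms, this is the count of [MOA].

### 6.2. One pole of order three

Let $C$ be a smooth plane curve of degree $n\geq3$ that is transverse to $\ell$, with $y^n$ among its terms. There are $2n$ irregular times, the coefficients of $x^2$ and $x$ in the $q_i$. On $\mathbb P^2$ we find $\mathcal K=H^0(\mathcal O(n-5))$, so
$$N=2n-5,\qquad g=\tfrac12(n-1)(n-2).$$
The five trivial directions are generated by $x$, $y$, $x^2$, $xy$ and $y^2$. The last one is neither a twist nor a Möbius transformation. The case $n=3$ is the system of [AM], the case $n=4$ is $E_7^{(1,1)}$, and no larger $n$ is complete.

### 6.3. Rank three

Let $C$ be a smooth curve $y^3+\dots=0$ of class $3\sigma+3ef$ on $\mathbb F_e$, with $e\ge2$ and $D=2\sigma+(e+2)f_\infty$. Then $g=3e-2$ and $\mathcal K=H^0((e-3)f)$. Hence $N=2e$ and $3N=2g+4$. These curves are not hyperelliptic, so they give equality in Theorem 5.2.

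### 6.4. String equations

The families $E_6$ and $E_8$ contain the spectral curves of the $(3,4)$ and $(3,5)$ string equations. The three commuting Hamiltonian flows of the first were studied by Hayford [Hay].

## 7. Outlook

- The eight exceptional systems have as many times as degrees of freedom. They are natural candidates for explicit Hamiltonians and Lax pairs of the kind obtained in [MOA].
- We worked on $\mathbb P^1$ with the group $GL_n$. It would be interesting to know whether other structure groups give the three remaining exceptional cases of [CV, FST].
- Matching our eight families with the corresponding quivers at the level of Stokes data would explain why the two classifications agree.

## Appendix A. Proof of Proposition 2.1

### A.1. Adjacent rulings

Call $x'$ a *Lax function* if it is the first of a pair of Lax coordinates. This holds exactly when the general fibre of $x'$ is rational and the horizontal part of $-\operatorname{div}\omega$ is twice a section. Indeed, $\omega/dx'$ is then the differential of a function of degree one on the generic fibre. This function is $y'$, and it is unique up to a twist. So if $\mathbb C(x')=\mathbb C(x)$, the two pairs differ by a Möbius transformation and a twist.

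Suppose next that $\mathbb C(x,x')=\mathbb C(x,y)$. On $\mathbb P^1\times\mathbb P^1$, the divisor $-\operatorname{div}\omega$ has a double section as its horizontal part for both projections. It is therefore twice the sum of two fibres, one from each ruling, or twice a curve of bidegree $(1,1)$. After Möbius transformations,
$$\omega=dx'\wedge dx\qquad\text{or}\qquad\omega=\lambda\,\frac{dx'\wedge dx}{(x-x')^2}.$$
Up to twists, the change of coordinates is then $(x,y)\mapsto(y,-x)$ or $(x,y)\mapsto(x-\lambda/y,\,y)$. The second map is a twist conjugated by the Fourier transform. Proposition 2.1 thus holds in this case.

### A.2. Lowering the degree

Let $X\to F$ be any sequence of blow-ups at points on the $W_i$ and off $\sigma$, assigned as in Section 2.1. Let $\Gamma\subset X$ be an irreducible curve with $m=\Gamma\cdot f\ge2$. Let $a_i$ be the largest multiplicity of $\Gamma$ at a point assigned to $W_i$.

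**Lemma A.1.** *Suppose that all $a_i$ are positive and that*
$$\Gamma\cdot\sigma+(r-1)m-\sum_i a_i<m.$$
*Then there is a Lax function $x'$ with $\mathbb C(x,x')=\mathbb C(x,y)$ whose general fibre $s$ satisfies $\Gamma\cdot s<m$ on $X$.*

*Proof.* Let $p_i$ be a point realizing $a_i$, and put $s_0=\sigma+(r-1)f-\sum_ie_{p_i}$. Then $s_0^2=0$ and $s_0\cdot D=2$, so $h^0(s_0)\ge2$ by Riemann–Roch. By hypothesis $\Gamma\cdot s_0<m$.

A member of $|s_0|$ has degree one over the base, so it does not contain $\Gamma$. Hence $\Gamma$ meets each of its components non-negatively, and no member contains a general fibre. The general member is therefore $s+Z$, where $Z$ is fixed and vertical and $s$ is a moving section. Moreover $\Gamma\cdot s<m$. The section $s$ is the graph of a rational form $\eta$. The images on $F$ satisfy $s_F\cdot\sigma+\deg Z_F=1$.

Let $b\in S$ be a point whose fibre is not in $Z_F$. Let $c_1,\dots,c_l$ be the blown-up points over $b$ through which $s$ passes. Since $s\cdot W_i\ge0$, they are assigned to distinct $W_i$. The part of $Z$ over $b$ is $\sum_je_{c_j}-\sum_ie_{p_i}$, where $i$ runs over the $r_b$ divisors $W_i$ above $b$. Intersecting with $\Gamma$ gives
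$$\sum_j m_{c_j}\ge\sum_i a_i.$$
Since all $a_i$ are positive, this forces $l=r_b$. So the chain $c_1,\dots,c_l$ determines the polar part of $\eta$ at $b$. There are finitely many chains, so this polar part is the same for all general members.

If $Z_F=0$, then $s_F$ meets $\sigma$ at a point $t\notin S$. There $\eta$ has a simple pole, whose residue $\lambda\neq0$ is fixed by the residue theorem. Thus $\eta=y_0\,dx+\lambda\,dx/(x-t)$ with $y_0$ fixed and $t$ moving. We take $x'=x-\lambda/(y-y_0)$.

Otherwise $Z_F$ is the fibre over one point $a$, which we move to infinity. Two general forms $\eta$ pass through the same chain over $a$, say of length $l$. Their difference is non-zero and has its only pole at $a$, of order at most $r_a-l$. Hence $r_a-l\ge2$. Fix one general $\eta=y_0\,dx$. All the forms $\eta+t\,dx$ then pass through the chains of $\eta$, so their graphs meet $\Gamma$ in at most $\Gamma\cdot s$ points. We take $x'=y-y_0$. ∎

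### A.3. Induction

Let $(x',y')$ be Lax coordinates, and let $m$ be the degree of $x$ on a general fibre $\Gamma$ of $x'$. Section A.1 covers $m\le1$. For $m\ge2$ we show that Lemma A.1 applies, which lowers $m$ and proves the proposition by induction.

Start from $F$ with $r=0$. An elementary transformation at a base point of $x'$ on $\sigma$ raises $r_a$ by one and lowers $\Gamma\cdot\sigma$. So we can choose $F$ with no base point on $\sigma$.

Now resolve the pencil. Every base point lies on the polar divisor, since otherwise $\omega$ would vanish along a curve horizontal for $x'$. We obtain a surface $X$ as in Section A.2. Put $k=\Gamma\cdot\sigma$ and $\epsilon_i=\Gamma\cdot W_i\geq0$. From $\Gamma\cdot D=2$ and $\Gamma^2=0$ we get
$$2k+\sum_i\epsilon_i=2,\qquad 2mk+(r-2)m^2=\sum_pm_p^2\le\sum_ia_i(m-\epsilon_i).$$
Therefore
$$k+(r-1)m-\sum_ia_i\le m-k-\frac1m\sum_ia_i\epsilon_i .$$
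The right-hand side is less than $m$ if all $a_i$ are positive.

Suppose that some $W_i$, lying over $a$, has no assigned point. Then $\epsilon_i=m=2$, and $\Gamma$ misses $\sigma$ and all other $W_j$. By the assignment rule, every other $W_j$ over $a$ has exactly one point, and its multiplicity is $2=\Gamma\cdot f$. Such a point is a smooth point of the fibre, so the fibre $W_i$ stays reduced. Hence $\Gamma$ meets $D$ only along components of multiplicity one. This is impossible for a Lax function. ∎

## Appendix B. Proof of Theorem 3.1

### B.1. Balls

Fix $a\in S$ and write the tautological form as $y\,dz$. For a Puiseux series $\eta$ and $\rho\in\mathbb Q$, the closed and open balls of radius $\rho$ are
$$b=\{y:\operatorname{val}(y-\eta)\ge-\rho\},\qquad b^\circ=\{y:\operatorname{val}(y-\eta)>-\rho\}.$$
The closed ball defines a valuation, with $\operatorname{val}_b(y-\eta')=\min(\operatorname{val}(\eta-\eta'),-\rho)$ for every $\eta'$.

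Prime divisors $E$ over the fibre of $a$ correspond to Galois orbits of closed balls, through $\operatorname{ord}_E=\beta\operatorname{val}_b$ with $\beta=\operatorname{ord}_Ez$; see [FJ]. The substitution $y=\eta+z^{-\rho}u$ gives $\omega=z^{1-\rho}\,du\wedge dz/z$. Hence
$$d_E-1=\beta(\rho-1). \tag{B.1}$$

A variation $(\delta q_i)$ satisfies the degree condition of Definition 2.1 exactly when, for each $\rho>1$, the coefficient of $z^{1-\rho}$ is constant on every open ball of radius $\rho$. The directions of type 1 are thus spanned by *elementary* ones. An elementary direction is given by an open ball $b^\circ$ of radius $\rho>1$ that contains some $y_i$ and whose Galois stabilizer fixes $z^\rho$. It equals $z^{1-\rho}$ on $b^\circ$, takes the conjugate values on the conjugate balls, and vanishes elsewhere.

### B.2. The Hamiltonians vanish on $\mathcal K$

We attach to each $\alpha$ a class $[\alpha]\in H^1(X,\mathcal O(D'))$.

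Let $\alpha$ be elementary. Blow up points of $D$ until the divisor $E$ of the closed ball $b$ appears. The ball $b^\circ$ corresponds to a connected component $Z$ of the closure of the fibre with $E$ removed. After a base change $z=\zeta^k$ and normalization, the conjugates of $b^\circ$ give disjoint closed sets. Near them, $\delta q$ is a Galois-invariant meromorphic function. It descends to a meromorphic function $h_\alpha$ near $Z$.

Outside $Z$, the only pole of $h_\alpha$ is along $E$, and its order is $d_E-1$ by (B.1). So $h_\alpha$ defines a principal part modulo $\mathcal O(D')$ supported on $Z$, and hence a class in $H^1(\mathcal O(D'))$. Lemma 3.1(2) carries this class down to $X$.

For the displacement of $a$, we take $h_\alpha=y$ near the whole fibre. Its only pole outside the fibre is a simple pole along $\sigma\le D'$, so the same construction applies.

The restriction of $[\alpha]$ to $H^1(C,\mathcal O_C)$ is the class of the principal parts $\delta q_i$. By (2.2), it is $dH_\alpha$ under Serre duality. Consider the exact sequence
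$$H^1(X,\mathcal O(D'))\to H^1(C,\mathcal O_C)\to H^2(X,\mathcal O(D'-C))\to0. \tag{B.2}$$
Its last term is dual to $H^0(K+C-D')=\mathcal K$. Hence every $dH_\alpha$ vanishes on $\mathcal K$.

### B.3. The converse

Suppose that $dH_\alpha(\Omega)=0$ for all $\alpha$. On a general fibre, $\varphi=\varphi_\Omega$ has simple poles at the $y_i$ and a double zero at infinity. Thus, up to sign,
$$\varphi=\sum_i\frac{w_i}{y-y_i},\qquad\sum_iw_i=0 .$$
Since $\Omega$ is holomorphic, $\operatorname{val}w_i>-1$.

For an open ball $b^\circ$ of radius $\rho>1$, put $R(b^\circ)=\sum_{y_i\in b^\circ}w_i$. We claim that
$$\operatorname{val}R(b^\circ)>\rho-2. \tag{B.3}$$
First, the coefficient of $z^{\rho-2}$ in $R(b^\circ)$ vanishes. If the stabilizer of $b^\circ$ moves $z^\rho$, this follows from the invariance of $R(b^\circ)$. Otherwise the coefficient is a non-zero multiple of $dH_\alpha(\Omega)$, for the elementary direction $\alpha$ of $b^\circ$. Next, for $1<\rho'\le\rho$, the ball $b^\circ$ is a disjoint union of open balls of radius $\rho'$. So the coefficient of $z^{\rho'-2}$ vanishes as well. This proves (B.3).

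Let $\rho_1>\dots>\rho_s>1$ be the numbers greater than one for which $z^{-\rho_l}$ occurs in some $y_i$. Let $y_i^l$ be the truncation of $y_i$ after the term $z^{-\rho_l}$. Put $y_i^0=0$ and $y_i^{s+1}=y_i$. Telescoping gives
$$\varphi=\sum_{l=1}^{s+1}\sum_i\frac{w_i\,(y_i^l-y_i^{l-1})}{(y-y_i^l)(y-y_i^{l-1})}. \tag{B.4}$$

For $l\le s$, group the indices $i$ by open balls of radius $\rho_l$. The terms of one group have the same denominator. Their numerators add up to a constant times $R(b^\circ)z^{-\rho_l}$, whose valuation is greater than $-2$ by (B.3). For $l=s+1$, each numerator already has valuation greater than $-2$.

Let $b$ be any closed ball of radius $\rho$. Each factor in a denominator has $\operatorname{val}_b\le-\rho$. Hence $\operatorname{val}_b\varphi>2(\rho-1)$. By (B.1), this is (3.1) for the vertical components of $D$.

The numerators in (B.4) add up to $\sum_iw_iy_i$. So the quadratic differential $\sum_iw_iy_i\,dz^2$ has at most a simple pole at $a$. Its residue is $dH_\alpha(\Omega)=0$, where $\alpha$ is the displacement of $a$. Away from $S$ it is holomorphic, because the trace of the holomorphic form $y\,\Omega$ is holomorphic. It is therefore a holomorphic quadratic differential on $\mathbb P^1$, so it is zero.

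Thus $\varphi=O(y^{-3})$, which is (3.1) for $\sigma$. By Lemma 3.2, $\Omega\in\mathcal K$. ∎

## Appendix C. Adjunction

This appendix proves Theorem 4.1(1), the inequality of Theorem 5.2, and the necessity in Theorem 5.1 for $g\ge2$.

Put $A=K+C$. This class is effective, since $h^0(A)=g$. It is nef on $X_1$. Indeed, a curve $E$ with $A\cdot E<0$ has $E^2<0$ and $K\cdot E<0$, so it is a $(-1)$-curve disjoint from $C$.

Suppose that $D$ is reduced on $X_1$. On the last surface between $X$ and $X_1$ where it is not reduced, $D'$ is a $(-1)$-curve $E$ disjoint from $C$, by Lemma 3.1(3). Since $A\cdot E=-1$, every section of $A$ vanishes on $E$. Hence $N=0$.

From now on $D$ is not reduced on $X_1$. Its components are smooth rational curves disjoint from $C$, so the formula to be proved is
$$N=1+A\cdot D'. \tag{C.1}$$

### C.1. Genus one

If $g=1$, then $|C|$ makes $X_1$ a relatively minimal rational elliptic surface. We use the following consequence of Kodaira's canonical bundle formula [BHPV, Ch. V]. On such a surface, either $C\sim-K$, or the only anticanonical curve is the reduced support of a multiple fibre.

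Since $D$ is not reduced, $C\sim-K$. So $A=0$, $\mathcal K=0$ and $N=1$. This gives (C.1) and the inequality.

### C.2. Reduction to four cases

Let $g\ge2$. On $X_1$ we have $C^2>0$ and $C\cdot K=0$. The Hodge index theorem gives $A\cdot D=-K^2>0$.

Contract $(-1)$-curves with $A\cdot E=0$ until none is left, and call the result $Y$. Each of these curves meets $C$ once. So $C$ stays smooth and $A$ is pulled back from $Y$. The numbers $A\cdot D$ and $A\cdot D'$ do not change.

Suppose that $D$ becomes reduced along the way. Just before this happens, $D'$ is a $(-1)$-curve $E$ with $C\cdot E=1$ and $A\cdot E=0$. Then $\mathcal K$ consists of the differentials that vanish at $C\cap E$. Hence $N=1<g$, and (C.1) and the inequality hold.

We may therefore assume that $D$ is not reduced on $Y$. Put $M=K+A$. If $M$ is not nef, the cone theorem gives a $K$-negative extremal ray on which $M$ is negative. By the choice of $Y$, this ray is not spanned by a $(-1)$-curve. So one of the following holds, where $\sigma_0$ is a minimal section of $\mathbb F_e$.

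- **I.** $Y=\mathbb F_e$ and $A\sim(g-1)f$.
- **II.** $Y=\mathbb P^2$ and $A$ has degree $1$ or $2$.
- **III.** $Y=\mathbb F_e$ and $A\sim\sigma_0+cf$, with $c\ge e$ and $c\ge1$.
- **IV.** $M$ is nef.

The remaining possibility $A\sim\sigma_0$ on $\mathbb F_0$ is case I for the other ruling.

In cases II–IV the nef class $A$ is big. In case IV this follows from $A^2=A\cdot M+A\cdot D>0$. Kawamata–Viehweg v.anishing gives $H^1(A)=H^1(M)=0$, so $g-h^0(M)=A\cdot D$ by Riemann–Roch.

We have $A-D'=M+D_{\rm red}$. The curve $D_{\rm red}$ is connected of genus zero, and $A\cdot D_{\rm red}\ge1$. Restricting to $D_{\rm red}$ gives
$$g-N=h^0(M+D_{\rm red})=h^0(M)+A\cdot D_{\rm red}-1. \tag{C.2}$$
This proves (C.1) in cases II–IV.

### C.3. The four cases

**Case I.** Here $C\cdot f=D\cdot f=2$. If $D$ has a double horizontal component, the ruling is given by a Lax function and $C$ is of type (a). Then $N=g=1+A\cdot D'$.

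Otherwise the horizontal part of $D$ is reduced, of class $2\sigma_0+jf$ with $j\ge e$. The vertical part then has degree at most two, so $D'$ is one fibre. Hence $N=1=1+A\cdot D'$, and the system is not complete.

**Case II.** Here $h^0(M)=0$. If $\deg A=2$, then $g=6$ and (C.2) gives $N\le5$.

If $\deg A=1$, then $C$ is a quartic and $g=3$. By (C.2), $N=3$ exactly when $D$ is a triple line. The complement of that line is a plane with form $dy\wedge dx$, so $C$ is of type (b).

The inequality holds in both cases.

**Case III.** Here $h^0(M)=0$ and $g=2c-e+2$. Also $C\cdot\sigma_0=c-2e+2\ge0$.

Write $D_{\rm red}\sim a\sigma_0+bf$. This curve supports a divisor of class $2\sigma_0+(e+2)f$, so $a,b\ge1$. By (C.2),
$$g-N=a(c-e)+b-1\ge c-e .$$
Hence $3N\le3c+6\le2g+4$.

If $N=g$, then $c=e$ and $b=1$. So $e\ge1$, and $C\cdot\sigma_0=2-e\ge0$. The value $e=1$ is excluded, since $\sigma_0$ would be a $(-1)$-curve with $A\cdot\sigma_0=0$. Thus $e=2$, and $D=2\sigma_0+4f_\infty$ for one fibre $f_\infty$. Since $C\sim3\sigma_0+6f$, the curve is of type (c).

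**Case IV.** Here $h^0(M)=1+\frac12M\cdot A\ge1$, so the system is not complete. Since $C=M-2K$, we have $g=1+\frac12(M-K)\cdot(M-2K)$. With (C.2) this gives
$$2g-3N=2+M^2-K^2+3\,(A\cdot D_{\rm red}-1).$$
Now $M^2\ge0$ and $K^2\le9$. So the right-hand side is at least $-4$, unless $A\cdot D_{\rm red}=1$ and $K^2\ge7$.

We exclude this last possibility. Each component $E$ of $D$ satisfies $E^2=A\cdot E-M\cdot E-2$. If $A\cdot D_{\rm red}=1$, one component has square at most $-1$, and all the others have square at most $-2$.

If also $K^2\ge7$, then $Y$ is $\mathbb P^2$ or a Hirzebruch surface blown up at most once. It carries at most one curve of square at most $-2$. So $D_{\rm red}$ has at most two components, which meet at most once, and their intersection form is negative definite. This contradicts $D^2=K^2>0$. ∎

## Appendix D. Complete systems of genus one

Let the system be complete with $g=1$. Choose Lax coordinates and integers $r_a$ that minimize first $n$ and then $r$. Since $g=1$, we have $n\ge2$. Suppose that $n\ge3$.

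By (2.1), $(r-2)n^2=\sum m_p^2>0$, so $r\ge3$. No blown-up point has multiplicity $n$. Otherwise some point of $F$ would have multiplicity $n$, and an elementary transformation there, followed by a twist, would lower $r$.

By (2.1) again, all $a_i$ are positive and
$$n\sum_ia_i\ge\sum_pm_p^2=(r-2)n^2.$$
If this inequality were strict, Lemma A.1 would lower $n$. So it is an equality, and all points assigned to $W_i$ have multiplicity $a_i$. Hence $a_i$ divides $n$, and $a_i\le n/2$. Since $\sum a_i=(r-2)n$, we get $r\le4$.

If $r=4$, every multiplicity equals $n/2$, so the class of $C$ is divisible by $n/2$. But Section C.1 shows that $C\sim-K$ on $X_1$, and this class meets a $(-1)$-curve once. This forces $n=2$, a contradiction.

If $r=3$, contracting $\sigma$ on $F$ gives $\mathbb P^2$. There $C$ has degree $n$, and $D$ consists of three lines through a point off $C$.

- If the lines are distinct, then $D'=\sigma$ on $X$. This is a $(-1)$-curve disjoint from $C$, so $N=0$. This contradicts completeness.
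- Otherwise $D=2\ell+\ell'$, possibly with $\ell'=\ell$. The projection from a point of $C\cap\ell'$ is then a Lax function, and its degree on $C$ is less than $n$. This contradicts the minimality of $n$.

Hence $n=2$. ∎

## Appendix E. Proof of Theorem 4.1(2)

If $h$ exists, then (2.2) is the sum of the residues of $h\,\Omega$ on $C$. So $\alpha$ is trivial.

Conversely, let $\alpha$ be trivial. Let $Y$ be the last surface between $X$ and $X_1$ on which $D$ is not reduced, and let $\pi:X\to Y$ be the contraction. We claim that
$$H^1(Y,\mathcal O(D'))\to H^1(C,\mathcal O_C)$$
is injective.

If $Y\ne X_1$, then $D'$ is a $(-1)$-curve and the source is zero.

If $Y=X_1$, then $h^0(D')=1$. Indeed, the components of $D$ span a negative definite lattice when $g\ge2$, and $D'$ is a proper part of an elliptic fibre when $g=1$. Also $h^2(D')=0$. Riemann–Roch and $D'\cdot D_{\rm red}=2$ give
$$h^1(D')=1+K\cdot D',$$
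which equals $N$ by (C.1). By the sequence (B.2) on $Y$, the map has rank $g-\dim\mathcal K=N$. This proves the claim.

By Lemma 3.1(2), the class $[\alpha]$ of Section B.2 maps to $H^1(X,\pi^*\mathcal O(D'))=H^1(Y,\mathcal O(D'))$. Its restriction to $C$ is $dH_\alpha=0$, so its image is zero. Hence there is a rational function $h$ with the principal parts $h_\alpha$ modulo $\pi^*\mathcal O(D')$.

The divisor $\pi^*D'$ is supported on $D$ and on the contracted curves. It is therefore disjoint from every smooth member of $B$. On each such member, $h$ has the principal parts $\delta q_i$ and no other poles. ∎
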